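\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T}
\title{Cyclotomic polynomials with trinomial factors:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
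\maketitle

\begin{abstract}
Zhu and Wu determined when the cyclotomic polynomial $\Phi_n(x)$ splits over $\F_q$ into irreducible trinomials. We give a short elementary proof of their theorem. It compares just two irreducible factors, by squaring their roots in odd characteristic and cubing them in characteristic two. In the latter case a single expansion bounds the reduced degree and produces both exceptional orders $7$ and $15$, so that neither a parity theorem for trinomials nor a machine computation is needed. The proof also shows that either all irreducible factors of $\Phi_n$ are trinomials or at most half of them are.
\end{abstract}

\section{Introduction and main results}
Let $q=p^r$ with $p$ prime, and let $n>1$ be prime to $q$. The monic irreducible factors of $\Phi_n(x)$ over $\F_q$ are the minimal polynomials of the elements of order $n$ in $\overline{\F}_q^{\,*}$. They share a degree, but they may have different numbers of nonzero terms. Zhu and Wu \cite{ZW} found all $q$ and $n$ for which this number is always three. We give a simpler proof of their result.

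A \emph{trinomial} has exactly three nonzero terms, and, as in \cite{ZW}, $\T_q(n)$ is the statement that all irreducible factors of $\Phi_n$ over $\F_q$ are trinomials. The \emph{support} of a polynomial is the set of exponents of its nonzero terms. We denote by $f_\alpha$ the minimal polynomial of $\alpha$ over $\F_q$, by $\rad(n)$ the product of the primes dividing $n$, and by $v_\ell$ the $\ell$-adic valuation.

Factorizations of $x^n-1$ into binomials and trinomials appear in \cite{BGO}. Oliveira and Reis \cite{OR} decided when $x^n-1$ has only such factors for $q=2$ and $q=4$, and Cheng \cite{ChengI,ChengII} did so for all $q$. The hypothesis in that problem passes to every divisor of $n$. The condition $\T_q(n)$ does not: $\T_2(15)$ holds and $\T_2(5)$ fails. The wider question of when the factors of $\Phi_n$ have equally many terms is studied in \cite{ZWorder,ZWfield}.

\begin{theorem}[Zhu--Wu {\cite[Theorem~1.1]{ZW}}]\label{thm:main}
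Let $q=p^r$ and $n$ be as above.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For odd $p$, the property $\T_q(n)$ is equivalent to
\[
 \rad(n)\mid q^2-1\quad\text{and}\quad \gcd(n,q^2-1)\nmid 2(q-1).
\]
\item For $p=2$, the following conditions are mutually exclusive, and $\T_q(n)$ holds if and only if one of them does.
\begin{itemize}
\item[\textup{(Q)}] $\rad(n)$ divides $q^2-1$ but not $q-1$.
\item[\textup{(C)}] $3\nmid r$ and $n=7^aM$, where $a\ge1$, $7\nmid M$, $\rad(M)\mid q-1$, and $3\nmid M/\gcd(M,q-1)$; moreover $a=1$ if $7\mid r$.
\item[\textup{(F)}] $2\nmid r$ and $n=3^a5^bM$, where $a,b\ge1$, $\gcd(M,15)=1$, and $\rad(M)\mid q-1$; moreover $a=1$ if $3\mid r$, and $b=1$ if $5\mid r$.
\end{itemize}
\end{enumerate}
\end{theorem}

We deduce this from a statement about two polynomials.

\begin{definition}\label{def:test}
A trinomial $x^D+Ax^K+B$, with $0<K<D$ and $A,B\in\F_q^*$, is \emph{reduced} if $\gcd(D,K)=1$. The \emph{projective order} of $\theta\in\overline{\F}_q^{\,*}$ is its order $N$ modulo $\F_q^*$. Its \emph{test exponent} is
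\[
 u=\begin{cases}
 2,&p\text{ odd},\ N\text{ odd},\\
 1+N/2,&p\text{ odd},\ N\equiv0\pmod4,\\
 2+N/2,&p\text{ odd},\ N\equiv2\pmod4,\\
 3,&p=2,\ 3\nmid N,\\
 1\pm N/3,&p=2,\ 3\mid N,
 \end{cases}
\]
where the sign is $+$ unless $3\mid 1+N/3$. In every case $\gcd(u,N)=1$.
\end{definition}

\begin{theorem}[Two reduced trinomials]\label{thm:two}
Let $\theta$ have degree $D\ge3$ over $\F_q$, projective order $N$, and test exponent $u$. If $f_\theta$ and $f_{\theta^u}$ are both reduced trinomials, then
\[
 p=2,\qquad D\in\{3,4\},\qquad\gcd(r,D)=1,\qquad N=2^D-1.
\]
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{ZW}, and we retain several ideas from it and from related work. Squaring or cubing a root, when this preserves its order, is used by Cheng \cite{ChengI,ChengII} and in \cite[Lemmas~2.7, 2.8, and~4.1]{ZW}. Multiplying a root by an element $\eta$ with $\eta^\ell\in\F_q$ is used in \cite[Theorem~3.2, Lemmas~4.2 and~4.4]{ZW} when $\ell\in\{2,3\}$ divides $q-1$. In particular, our treatment of odd characteristic is a condensed form of \cite[Theorem~3.2]{ZW}, with the same three cases. Projective orders are applied to supports in \cite[Section~2.3]{ZWfield}.

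The main simplification is in characteristic two. For odd $r$, the argument of \cite{ZW} passes to fifth, seventh, and seventeenth powers of roots. It also needs Vishne's parity theorem \cite{Vishne} and two identities of degree twelve checked by computer. We show that cubes suffice for every $r$. For $D\ge4$, the support of the characteristic polynomial of $\theta^3$ determines the middle exponent of $f_\theta$, apart from one ambiguity in degree four, which is the source of the order $15$. On the other hand, a linear algebra argument (Lemma~\ref{lem:twist}) prevents $f_\theta$ and $f_{\eta\theta}$ from having the same middle exponent.

Section~\ref{sec:prelim} contains three short lemmas. Theorem~\ref{thm:two} is proved in Sections~\ref{sec:odd} and~\ref{sec:even}, and Theorem~\ref{thm:main} in Section~\ref{sec:lift}. Section~\ref{sec:consequences} bounds the proportion of trinomial factors when $\T_q(n)$ fails. Only basic facts on finite fields \cite[Chapter~2]{LN} are assumed.

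\section{Characteristic polynomials and power substitutions}\label{sec:prelim}
An element of order $e$ has degree $\ord_e(q)$ over $\F_q$ and projective order $e/\gcd(e,q-1)$. When $D$ is fixed and $\gamma\in\F_{q^D}$, put
\[
 \chi_\gamma(x)=\prod_{i=0}^{D-1}\bigl(x-\gamma^{q^i}\bigr).
\]
This is $f_\gamma$ if $\gamma$ has degree $D$, and $(-1)^D\chi_\gamma(0)$ is the norm of $\gamma$ from $\F_{q^D}$ to $\F_q$. We have
\begin{equation}\label{eq:scale}
 \chi_{c\gamma}(x)=c^D\chi_\gamma(x/c)\qquad(c\in\F_q^*),
\end{equation}
so $\chi_{c\gamma}$ and $\chi_\gamma$ have the same support. If $\omega^2+\omega+1=0$, then comparison of linear factors gives the classical identities (cf.\ \cite[Theorem~3.39]{LN})
\begin{equation}\label{eq:power}
 \chi_{\gamma^2}(x^2)=(-1)^D\chi_\gamma(x)\chi_\gamma(-x),\qquad
 \chi_{\gamma^3}(x^3)=\chi_\gamma(x)\chi_\gamma(\omega x)\chi_\gamma(\omega^2x).
\end{equation}

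\subsection{Trinomials with equal supports}
\begin{lemma}[Equal supports]\label{lem:twist}
If $\theta$ and $\eta\theta$ are roots of reduced trinomials over $\F_q$ with the same support, then $\eta\in\F_q$ or $\theta\in\F_q(\eta)$.
\end{lemma}
\begin{proof}
Let the trinomials be $x^D+Ax^K+B$ and $x^D+A'x^K+B'$. The vector $(\theta^D,\theta^K,1)$ solves the two homogeneous linear equations with coefficient rows
\[
 (1,\,A,\,B)\qquad\text{and}\qquad(\eta^D,\,A'\eta^K,\,B').
\]
If the rows are proportional, their ratio is $B'/B$, so $\eta^D,\eta^K\in\F_q$. Otherwise the solutions form a line defined over $\F_q(\eta)$, so $\theta^D,\theta^K\in\F_q(\eta)$. Now use $\gcd(D,K)=1$.
\end{proof}

\subsection{Power substitutions and orders}
The next lemma is a form of \cite[Lemma~2.1]{ZW}, proved here by comparing degrees.

\begin{lemma}[Reduction]\label{lem:reduce}
There is an integer $h\ge1$, depending only on $q$ and $n$, such that for every $\alpha$ of order $n$ one has $f_\alpha(x)=f_{\alpha^h}(x^h)$, and the support of $f_{\alpha^h}$ has greatest common divisor one.
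\end{lemma}
\begin{proof}
If $f_\alpha(x)=F(x^k)$, then $F$ is irreducible, so $F=f_{\alpha^k}$ and $\deg f_\alpha=k\deg f_{\alpha^k}$. Conversely, this equality of degrees implies $f_\alpha(x)=f_{\alpha^k}(x^k)$, because the right side is monic and vanishes at $\alpha$. The two degrees depend only on $q$, $n$, and $k$. Take for $h$ the largest $k$ for which the equality holds.
\end{proof}

If a prime $\ell$ divides $z-1$, where $z>1$, and if $4\mid z-1$ when $\ell=2$, then
\begin{equation}\label{eq:lte}
 v_\ell(z^k-1)=v_\ell(z-1)+v_\ell(k)\qquad(k\ge1).
\end{equation}
This standard formula reduces to the cases $\ell\nmid k$ and $k=\ell$, where it follows from the binomial theorem. It gives the following version of the irreducibility criterion for binomials \cite[Theorem~3.75]{LN}.

\begin{lemma}[Order bound]\label{lem:order}
Let $Q$ be a prime power with $Q\not\equiv3\pmod4$ and $\gcd(n,Q)=1$. Then $\ord_n(Q)\le n/\gcd(n,Q-1)$, with equality if and only if $\rad(n)\mid Q-1$.
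\end{lemma}
\begin{proof}
Let $\ell$ be a prime with $a=v_\ell(n)\ge1$. If $\ell\mid Q-1$, then $\ord_{\ell^a}(Q)=\ell^a/\gcd(\ell^a,Q-1)$ by \eqref{eq:lte}. If not, then $\ord_{\ell^a}(Q)<\ell^a=\ell^a/\gcd(\ell^a,Q-1)$. The number $\ord_n(Q)$ is the least common multiple of these orders. It is at most their product, and equals the product when they are powers of distinct primes.
\end{proof}

\section{Odd characteristic}\label{sec:odd}
In this section and the next, $\theta$ satisfies the hypotheses of Theorem~\ref{thm:two}, and $\beta=\theta^u$. Since $\gcd(u,N)=1$, the elements $\theta$ and $\beta$ generate the same group modulo $\F_q^*$. Hence $\beta$ also has degree $D$ and projective order $N$. Write
\[
 f_\theta=x^D+Ax^K+B,\qquad f_\beta=x^D+A'x^J+B'.
\]
Both are reduced and $D\ge3$, so $D\ne2K$ and $D\ne2J$.

\begin{proposition}\label{prop:odd}
The characteristic $p$ is not odd.
\end{proposition}
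\begin{proof}
Suppose that $p$ is odd.

\smallskip\noindent\emph{Case 1: $N$ is odd.}
Here $\beta=\theta^2$. Since $D$ and $K$ are not both even, we can name the terms of $f_\theta$ as $X,Y,Z$ so that $\deg X\equiv\deg Y\not\equiv\deg Z\pmod2$. By \eqref{eq:power},
\[
 \pm f_\beta(x^2)=X^2+2XY+Y^2-Z^2.
\]
Two of these monomials have equal degree only if $\deg Z$ is the mean of $\deg X$ and $\deg Y$, which would give $D=2K$. So $f_\beta$ has four terms, a contradiction.

\smallskip
In the remaining cases $N$ is even. Put $\eta=\theta^{N/2}$ and $c=\eta^2$, so that $\eta\notin\F_q$ and $c\in\F_q^*$. Then $\F_q(\eta)=\F_{q^2}$ is a subfield of $\F_{q^D}$. Thus $D=2t$, the exponents $K$ and $J$ are odd and different from $t$, and \eqref{eq:power} gives
\begin{equation}\label{eq:squares}
 \chi_{\theta^2}(x)=(x^t+B)^2-A^2x^K,\qquad
 \chi_{\beta^2}(x)=(x^t+B')^2-A'^2x^J.
\end{equation}

\smallskip\noindent\emph{Case 2: $N\equiv0\pmod4$.}
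Here $\beta=\eta\theta$ and $\beta^2=c\theta^2$. The polynomials \eqref{eq:squares} therefore have the same support, so $J=K$. Lemma~\ref{lem:twist} gives $\theta\in\F_{q^2}$, contrary to $D\ge3$.

\smallskip\noindent\emph{Case 3: $N\equiv2\pmod4$.}
Here $\beta=\eta\theta^2$ and $\beta^2=c\theta^4$. Since $\eta^q=-\eta$, taking norms gives $B'=(-c)^tB^2$. By \eqref{eq:scale} and \eqref{eq:squares}, the polynomial
\[
 R(x)=\chi_{\theta^4}(x^2)-\bigl(x^{2t}+(-1)^tB^2\bigr)^2
\]
is then the monomial $-c^{J-D}A'^2x^{2J}$. But expanding $\chi_{\theta^4}(x^2)=\chi_{\theta^2}(x)\chi_{\theta^2}(-x)$ gives
\[
 R(x)=\begin{cases}
 4Bx^{3t}+4B^2x^{2t}+4B^3x^t-A^4x^{2K},&t\text{ even},\\
 4A^2Bx^{t+K}-A^4x^{2K},&t\text{ odd}.
 \end{cases}
\]
As $K\ne t$, each of these has at least two nonzero terms, a contradiction.
\end{proof}

\section{Characteristic two}\label{sec:even}
Now let $p=2$. Over $\F_2$ we have the irreducible factorizations
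\begin{equation}\label{eq:binary}
 \Phi_7=(x^3+x+1)(x^3+x^2+1),\qquad
 \Phi_{15}=(x^4+x+1)(x^4+x^3+1).
\end{equation}
Each factor stays irreducible over $\F_q$ exactly when its degree is prime to $r$. The case $K=1$ of the following expansion occurs in the proof of \cite[Proposition~3.1]{ChengII}.

\begin{lemma}[Cubing a trinomial]\label{lem:cube}
We have $\chi_{\theta^3}(x^3)=x^{3D}+S(x)+B^3$, where exactly one of the following rows applies:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 &\text{condition}&S(x)\\ \hline
 \mathrm{I}&3\mid D&A^3x^{3K}+B^2x^D+Bx^{2D}\\
 \mathrm{II}&3\mid K&AB^2x^K+A^2Bx^{2K}+A^3x^{3K}\\
 \mathrm{III}&3\mid D-K&A^3x^{3K}+A^2x^{D+2K}+Ax^{2D+K}\\
 \mathrm{IV}&3\mid D+K&A^3x^{3K}+ABx^{D+K}
\end{array}
\]
If $D\ge4$, the exponents displayed in that row are distinct.
\end{lemma}
\begin{proof}
Since $D$ and $K$ are not both divisible by three, exactly one condition holds. In rows I--III, name the terms of $f_\theta$ as $X,Y,Z$ so that $\deg X\equiv\deg Y\not\equiv\deg Z\pmod3$. The triple product in \eqref{eq:power} is then $(X+Y)^3+Z^3$. In row IV the three degrees are distinct modulo three, and the product is $X^3+Y^3+Z^3+XYZ$. This gives the table.

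The exponents in rows II and III are strictly increasing. Those in row IV differ because $D\ne2K$. A coincidence in row I requires $D\mid3K$, hence $D=3$.
\end{proof}

\begin{proposition}\label{prop:even}
We have $D\in\{3,4\}$, and one of $\theta,\beta$ equals $\lambda\zeta$, where $\lambda\in\F_q^*$ and $\zeta$ has order $2^D-1$.
\end{proposition}
\begin{proof}
\emph{Case 1: $3\nmid N$.}
Here $\beta=\theta^3$, so $S$ is a monomial. By Lemma~\ref{lem:cube}, $D=3$ and two terms of row I cancel. If $K=1$, then $A^3=B^2$, and $f_\theta=x^3+\lambda^2x+\lambda^3$ with $\lambda=B/A$. If $K=2$, then $A^3=B$, and $f_\theta=x^3+\lambda x^2+\lambda^3$ with $\lambda=A$. In both cases $\theta/\lambda$ has order $7$ by \eqref{eq:binary}.

\smallskip
In the remaining cases $3\mid N$. Then $\beta=\eta\theta$, where $\eta=\theta^{\pm N/3}\notin\F_q$ and $c=\eta^3\in\F_q^*$. Let $S'$ be the polynomial given by the table for $f_\beta$. Since $\beta^3=c\theta^3$, formula \eqref{eq:scale} yields
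\begin{equation}\label{eq:compare}
 S'(x)=c^DS(x/\eta).
\end{equation}

\smallskip\noindent\emph{Case 2: $3\mid N$ and $D=3$.}
The element $\eta$ has degree three, so $x^3+c$ is irreducible and $\eta$ has norm $c$. Hence $B'=cB$, and \eqref{eq:compare} reduces to $A'^3x^{3J}=c^{3-K}A^3x^{3K}$. As $K\in\{1,2\}$, this makes $c$ a cube in $\F_q$, a contradiction.

\smallskip\noindent\emph{Case 3: $3\mid N$ and $D\ge4$.}
Since $\eta$ has degree at most three, $\theta\notin\F_q(\eta)$, and Lemma~\ref{lem:twist} gives $J\ne K$. Nevertheless $S$ and $S'$ have the same support, by \eqref{eq:compare}. Within one row the sum of the exponents increases strictly with $K$, so $S$ and $S'$ come from different rows. Neither comes from row I, whose condition involves only $D$, or from row IV, which alone has two terms.

Interchanging $\theta$ and $\beta$ and inverting $\eta$ if necessary, we may assume that $S$ comes from row II and $S'$ from row III. Then
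\[
 (K,\,2K,\,3K)=(3J,\,D+2J,\,2D+J),
\]
so $K=3J$ and $D=4J$. Coprimality gives $(D,K,J)=(4,3,1)$. The coefficients of $x^9$ and $x^6$ in \eqref{eq:compare} give $A'=cA^3$ and $A'^2=c^2A^2B$, whence $B=A^4$. Thus $f_\theta=x^4+Ax^3+A^4$, and $\theta/A$ has order $15$ by \eqref{eq:binary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Propositions~\ref{prop:odd} and~\ref{prop:even} give $p=2$ and $D\in\{3,4\}$. The element $\zeta$ of Proposition~\ref{prop:even} has degree $D$ over $\F_q$, so $\gcd(r,D)=1$. Consequently $\gcd(2^D-1,q-1)=1$, and the projective order $N$ of $\zeta$ is $2^D-1$.
\end{proof}

\section{Lifting and the arithmetic conditions}\label{sec:lift}
For $D\in\{2,3,4\}$, say that $n$ has \emph{type $D$} if $\rad(n)\mid q^D-1$ and the integer $e=\gcd(n,q^D-1)$ satisfies
\begin{equation}\label{eq:type}
 \begin{cases}
 e\nmid2(q-1),&\text{if }D=2,\\
 p=2,\quad\gcd(r,D)=1,\quad e=(2^D-1)s\ \text{ with }s\mid q-1,&\text{if }D=3,4.
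 \end{cases}
\end{equation}
In each case $q^D$ is even or an odd square, so Lemma~\ref{lem:order} applies to $Q=q^D$.

\begin{proposition}[Sufficiency]\label{prop:suff}
If $n$ has type $D$, then every monic irreducible factor of $\Phi_n$ is $F(x^{n/e})$ for a reduced trinomial $F$ of degree $D$.
\end{proposition}
\begin{proof}
Let $\alpha$ have order $n$, and put $h=n/e$ and $\theta=\alpha^h$, so that $\theta$ has order $e$. If $D=2$, then $\theta\in\F_{q^2}$ and $\theta^2\notin\F_q$, so $f_\theta$ is a quadratic with nonzero middle term. If $D=3$ or $4$, then $s$ is prime to $2^D-1$, so $\theta=\lambda\zeta$ with $\lambda\in\F_q^*$ and $\zeta$ of order $2^D-1$. Here $f_\zeta$ is one of the factors in \eqref{eq:binary}, and $f_\theta$ has the same support.

In every case, then, $f_\theta$ is a reduced trinomial of degree $D$. By Lemma~\ref{lem:order}, $\alpha$ has degree $h$ over $\F_q(\theta)=\F_{q^D}$. Hence $f_\alpha(x)=f_\theta(x^h)$.
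\end{proof}

\begin{proposition}[Necessity]\label{prop:nec}
There is an integer $w$ prime to $n$, depending only on $q$ and $n$, with the following property. If $f_\alpha$ and $f_{\alpha^w}$ are both trinomials for some $\alpha$ of order $n$, then $n$ has type $2$, $3$, or $4$.
\end{proposition}
\begin{proof}
Take $h$ from Lemma~\ref{lem:reduce}. For $\alpha$ of order $n$, the order $e$, degree $D$, projective order $N$, and test exponent $u$ of $\theta=\alpha^h$ do not depend on $\alpha$. Since $N\mid n$ and $\gcd(u,N)=1$, we can choose $w\equiv u\pmod N$ prime to $n$.

Suppose $f_\alpha$ and $f_{\alpha^w}$ are trinomials. Then $f_\theta$ and $f_{\theta^w}$ are reduced trinomials, and so is $f_{\theta^u}$, because $\theta^{w-u}\in\F_q^*$. If $D=2$, then $\theta^2\notin\F_q$, that is, $e\nmid2(q-1)$. If $D\ge3$, apply Theorem~\ref{thm:two} and use $e=N\gcd(e,q-1)$. In both cases $D\in\{2,3,4\}$ and $e$ satisfies \eqref{eq:type}.

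Put $Q=q^D$. The element $\alpha$ has degree $h$ over $\F_q(\theta)=\F_Q$, and $n\mid h(Q-1)$ since $\alpha^h\in\F_Q^*$. Lemma~\ref{lem:order} gives
\[
 h=\ord_n(Q)\le\frac{n}{\gcd(n,Q-1)}\le h.
\]
Equality holds throughout, so $\rad(n)\mid Q-1$ and $e=n/h=\gcd(n,Q-1)$. Thus $n$ has type $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two propositions, $\T_q(n)$ holds if and only if $n$ has type $2$, $3$, or $4$. The type is unique, since by Proposition~\ref{prop:suff} it equals $d/\gcd(d,k)$ for any irreducible factor $x^d+Ax^k+B$ of $\Phi_n$. It remains to write out the three types.

For odd $p$ only type $2$ is possible, and its definition is the condition in (i). Let $p=2$, so that $n$ is odd. If $\rad(n)\mid q^2-1$, then $e=\gcd(n,q^2-1)$ has the same prime divisors as $n$. As $q-1$ and $q+1$ are coprime, $e\mid2(q-1)$ is equivalent to $\rad(n)\mid q-1$. So type $2$ is (Q).

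Finally let $D\in\{3,4\}$ be prime to $r$, and put $e=\gcd(n,q^D-1)$. The number $m=2^D-1$ is squarefree and prime to $q-1$. Let $M$ be the largest divisor of $n$ prime to $m$. With $\ell$ denoting a prime, $n$ has type $D$ if and only if
\begin{equation}\label{eq:local}
 v_\ell(e)=1\ \text{ for all }\ell\mid m,\qquad
 1\le v_\ell(e)\le v_\ell(q-1)\ \text{ for all }\ell\mid M.
\end{equation}
Formula \eqref{eq:lte}, applied with $z=2^D$ and with $z=q$, gives
\[
 v_\ell(e)=\begin{cases}
 \min\{v_\ell(n),\,1+v_\ell(r)\},&\ell\mid m,\\
 \min\{v_\ell(M),\,v_\ell(q-1)+v_\ell(D)\},&\ell\mid q-1.
 \end{cases}
\]
The first condition in \eqref{eq:local} therefore says that each $\ell\mid m$ divides $n$, and divides it only once if $\ell\mid r$. The second says that $\rad(M)\mid q-1$ and, when $D=3$, that $v_3(M)\le v_3(q-1)$. This is (C) for $D=3$ and (F) for $D=4$.
\end{proof}

\section{Consequences and examples}\label{sec:consequences}
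Since Proposition~\ref{prop:nec} involves only two factors, it also gives information when $\T_q(n)$ fails. For even $q$ and $\ord_n(q)=4$, the following bound is part of \cite[Theorem~8.4]{ZW}, where the same counting argument is applied to the seventh-power map.

\begin{corollary}[Gap in every degree]\label{cor:gap}
If $\T_q(n)$ fails, then at most half of the monic irreducible factors of $\Phi_n$ over $\F_q$ are trinomials.
\end{corollary}
\begin{proof}
Take $w$ from Proposition~\ref{prop:nec}. The map $\alpha\mapsto\alpha^w$ permutes the Frobenius orbits of elements of order $n$, so $f_\alpha\mapsto f_{\alpha^w}$ permutes the factors. By Proposition~\ref{prop:suff}, $n$ has none of the three types. Hence this permutation sends every trinomial to a factor that is not a trinomial.
\end{proof}

\begin{example}[Sharpness]
The proportion one half occurs. Over $\F_3$ one has the irreducible factorization, recorded in \cite{ZWorder},
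\[
 \Phi_{13}=(x^3-x-1)(x^3+x^2-1)(x^3+x^2+x-1)(x^3-x^2-x-1).
\]
\end{example}

\begin{remark}[Base orders]
By Propositions~\ref{prop:suff} and~\ref{prop:nec}, all factors of $\Phi_n$ are reduced trinomials exactly when $n$ has some type $D$ and $n=e$. These orders are therefore the divisors $e$ of $q^D-1$ that satisfy \eqref{eq:type}, for $D\in\{2,3,4\}$. This recovers the list of base orders in \cite[Theorem~1.3]{ZW}.
\end{remark}

\end{document}
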